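\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sym}{{\rm Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\title{\Large Short proofs of the lifting theorem for simple current extensions\\ and of the Monster amalgam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shimakura proved a lifting theorem for automorphisms in simple current extensions of vertex operator algebras, and used it to show that three $2$-local subgroups of the automorphism group of the moonshine module form a Monster amalgam.
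We give simpler proofs of both theorems.
The lift is read off from a common eigenvector of commuting matrices.
The amalgam is obtained from a single lifted automorphism and one commutator in the group $2^{1+24}.Co_1$.
\end{abstract}

\section*{Introduction}
When a vertex operator algebra (VOA) is built as a simple current extension of a smaller VOA $V(0)$, one wants to know which symmetries of $V(0)$ survive.
The lifting theorem of Shimakura \cite[Theorem 2.1]{Sh2} gives the answer: an automorphism of $V(0)$ extends to an isomorphism between two such extensions as soon as it matches their irreducible constituents.
His principal application concerns the moonshine module $V^\natural$.
He determined the normalizers in $\Aut(V^\natural)$ of certain elementary abelian groups $E_i$ of order $2^i$ $(i=1,2,3,5)$, and showed that the first three form a Monster amalgam.
By a theorem of Ivanov they generate the Monster, and no computation in the Griess algebra is needed.

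In this article we prove the lifting theorem (Theorem \ref{lift} and Corollary \ref{exact}), the description of these four normalizers (Theorem \ref{normalizers}) and the amalgam theorem (Theorem \ref{amalgam}), each in the generality of \cite{Sh2}.
No result proved in \cite{Sh2} is assumed.
We do not revisit the two other applications given there, namely the classification of the extensions of $V_{\sqrt2E_8}^+$ and $V_{\Lambda_{16}}^+$ and the normalizer of a group of order $2^{10}$.

\medskip

The method is as follows.
Two VOA structures on the same sum of simple currents differ by constants $c(\alpha,\beta)$.
Locality says that certain matrices with these entries commute, and a common eigenvector is the rescaling that identifies the two structures.
The proof in \cite{Sh2} rests instead on the uniqueness theorem of Dong and Mason \cite[Proposition 5.3]{DM2}.
Here that theorem comes out as a special case, and neither the associativity of vertex operators nor group cohomology is used.

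The larger saving is in the application.
In \cite{Sh2}, $V^\natural$ is decomposed over the fixed subalgebra of each $E_i$, the action of automorphisms on the constituents is computed, and an extra automorphism is lifted for each $i\ge2$.
The quotients of the normalizers by their largest normal $2$-subgroups are then examined one at a time.
We lift only one automorphism $\sigma$, which normalizes the four-group $E_2$.
Let $Q\cong2^{1+24}$ be the extraspecial group that comes with the construction of $V^\natural$.
A count of orders and one commutator show that every $E_i$ with $i\ge2$ lies in $Q\cap Q^\sigma$ and contains the centers of both groups.
Hence $Q$ and $Q^\sigma$ both act on $E_i$ by transvections, and the structure of all the normalizers follows at once.

\medskip

Several ingredients are taken from earlier work.
The constants $c(\alpha,\beta)$ appear in \cite{DM2}, where they are treated as a $2$-cocycle; see also \cite{SY} and \cite[Theorem 3.3]{Sh1} for early forms of the lifting theorem.
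Our eigenvector is a concrete form of the familiar fact that a commutative twisted group algebra over $\C$ has a character.
An automorphism such as $\sigma$ was first constructed explicitly in \cite{FLM}, following Griess; see \cite{Co,Ca} for other treatments of this triality.
The study of $Q\cap Q^\sigma$ is a standard device in the theory of large extraspecial subgroups \cite{As}, and it underlies the singular subgroups used by Meierfrankenfeld and Shpectorov \cite{MS} inside the Monster.
Our point is that it can be applied in $\Aut(V^\natural)$ before that group is identified, or even known to be finite, and that it then replaces most of the representation theory.
Other routes from $V^\natural$ to the Monster rely on a characterization by an involution centralizer \cite{GL}, or on computer calculations together with the moonshine theorem \cite{HS}.

\medskip

Section 1 states the results that we quote.
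Section 2 proves the lifting theorem.
Section 3 treats the normalizers and the amalgam.

All VOAs are over $\C$.
We write $N_G(H)$ and $C_G(H)$ for normalizers and centralizers, $O_2(H)$ for the largest normal $2$-subgroup of a finite group $H$, and $h^\sigma=\sigma^{-1}h\sigma$.
Shapes of groups follow \cite{ATLAS}.
Modules are often identified with their isomorphism classes.

\section{Preliminaries}
This section fixes the notation and collects standard facts.

\subsection{Graded VOAs and simple currents}
Let $A$ be a finite abelian group.
A VOA $V=\bigoplus_{\alpha\in A}V(\alpha)$ is \emph{$A$-graded} if every $V(\alpha)$ is non-zero, $V(0)$ is a subVOA with the same Virasoro element, and $u_nv\in V(\alpha+\beta)$ for $u\in V(\alpha)$, $v\in V(\beta)$.
The character group $A^*$ is then a subgroup of $\Aut(V)$ whose eigenspaces are the $V(\alpha)$.

\begin{pro}\label{basic}
Let $V$ be a simple VOA.
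\begin{enumerate}[{\rm (1)}]
\item {\rm \cite[Proposition 11.9]{DL}} If $u,v\in V$ are non-zero, then $Y(u,x)v\neq0$.
\item {\rm \cite{DM1}} If $V$ is $A$-graded, then the $V(\alpha)$ are pairwise non-isomorphic irreducible $V(0)$-modules.
\end{enumerate}
\end{pro}

For irreducible $V(0)$-modules, the fusion rule $M^1\times M^2=M^3$ means that the space of intertwining operators from $M^1$ and $M^2$ to an irreducible module $M$ has dimension $1$ if $M\cong M^3$, and $0$ otherwise.
We call $M^1$ a \emph{simple current} if such an $M^3$ exists for every $M^2$.
For $g\in\Aut(V(0))$, the module $M\circ g$ is the space $M$ with the vertex operators $Y_M(ga,x)$.
The operation $M\mapsto M\circ g$ preserves weights and fusion rules.

\subsection{Sublattices of the Leech lattice}
Let $G_{24}$ be the Golay code on $\Omega=\{1,\dots,24\}$, and let $\{\alpha_j\mid j\in\Omega\}$ be an orthogonal basis of $\R^{24}$ of norm $2$.
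Put $\alpha_c=\sum_{j\in c}\alpha_j$ for $c\subset\Omega$, and
\[
L=\sum_{c\in G_{24}}\Z\frac{\alpha_c}2+\sum_{j,k\in\Omega}\Z(\alpha_j+\alpha_k),\qquad
\lambda=\frac{\alpha_\Omega}4-\alpha_1,\qquad \Lambda=L+\Z\lambda .
\]
Then $\Lambda$ is the Leech lattice \cite{CS}.
The group $L^*/L$ is a four-group generated by $\alpha_1$ and $\lambda$, and $\langle\alpha_1,\lambda\rangle=-3/2$.
For $c\in G_{24}$, let $\varepsilon_c\in O(\Lambda)$ be the map that changes the signs of the $\alpha_j$ with $j\in c$.

Fix a partition of $\Omega$ into three octads, and let $O$ be one of them.
Choose tetrads $P^1,P^2,P^3\subset O$ whose sextets refine this partition and which, together with $O$, span a Hamming code of length $8$.
Set
\[
D_1=2\Lambda,\quad D_2=D_1+2\Z\alpha_1,\quad D_3=D_2+\Z\alpha_{P^1},\quad D_5=D_3+\Z\alpha_{P^2}+\Z\alpha_{P^3},
\]
and $\Lambda(i)=\{v\in\Lambda\mid\langle v,D_i\rangle\subset2\Z\}$.
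These are the lattices of \cite{Sh2}, and $\Lambda(2)=L$.
The subspace $\bar D_i=D_i/2\Lambda$ of $\Lambda/2\Lambda$ has dimension $i-1$.
All norms in $D_i$ are divisible by $4$, as one sees from the generators.

\begin{pro}\label{conway}{\rm \cite{ATLAS,Wi}}
The stabilizer of $\bar D_i$ in $Co_1=O(\Lambda)/\langle-1\rangle$ induces $\GL(\bar D_i)$ on $\bar D_i$.
The kernels $B_i$ of these actions are
\[
B_1=Co_1,\quad B_2\cong2^{11}{:}M_{24},\quad B_3\cong2^{4+12}.3\Sym_6,\quad B_5\cong2^{2+12}.\Sym_3 .
\]
The group $O_2(B_2)$ consists of the images of the $\varepsilon_c$, $c\in G_{24}$.
\end{pro}

Put $\bar B_i=B_i/O_2(B_i)$.
These groups are $Co_1$, $M_{24}$, $3\Sym_6$ and $\Sym_3$.
Each has trivial center; in $3\Sym_6$, the odd elements invert the normal subgroup of order $3$.

\subsection{The VOA $V_L^+$ and the moonshine module}
Let $N$ be $L$ or $\Lambda$.
We use the usual notation of \cite{FLM}: $\hat N$ is the central extension of $N$ by $\langle\kappa\rangle\cong\Z_2$, the involution $\theta$ is the standard lift of $-1$, and $K_N=\{a^{-1}\theta(a)\mid a\in\hat N\}$.
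We regard $\hat L$ as a subgroup of $\hat\Lambda$.
The group $O(\hat N)$ of lifts of isometries acts on $V_N$ and on $V_N^+$.
For $\beta\in N^*$, it contains the element $f_\beta$ that multiplies $e^\gamma$ by $(-1)^{\langle\beta,\gamma\rangle}$.

An $\hat N/K_N$-module $U$ on which $\kappa$ acts as $-1$ gives a twisted module $V_N^U=V_N^{U,+}\oplus V_N^{U,-}$.
As in \cite{Sh2}, the signs are chosen so that the two summands have lowest weights $3/2$ and $2$ respectively.

\begin{pro}\label{VL}
\begin{enumerate}[{\rm (1)}]
\item {\rm \cite{AD,ADL}} There are sixteen irreducible $V_L^+$-modules up to isomorphism.
They are $V_{\mu+L}^\pm$ for $\mu\in L^*/L$, and $V_L^{U,\pm}$ for the four irreducible $\hat L/K_L$-modules $U$ on which $\kappa$ acts as $-1$.
All of them are simple currents.
\item {\rm \cite[Chapter 11]{FLM}, \cite{Sh1}} Some automorphism of $V_L^+$ is not induced by an element of $O(\hat L)$.
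\item {\rm \cite{Sh1}} Every automorphism of $V_\Lambda^+$ is induced by an element of $O(\hat\Lambda)$.
\end{enumerate}
\end{pro}

Exactly six modules in (1) have lowest weight $2$, namely $V_{\lambda+L}^\pm$ and the four $V_L^{U,-}$.
Indeed, $V_L^\pm$ and $V_{\alpha_1+L}^\pm$ contain vectors of weight at most $1$, and the remaining modules have weights in $1/2+\Z$.

Let $T$ be the faithful irreducible module of the extraspecial group $\hat\Lambda/K_\Lambda$.
The moonshine module is the simple VOA $V^\natural=V_\Lambda^+\oplus V_\Lambda^{T,-}$.
Put $G=\Aut(V^\natural)$, and let $z\in G$ act as $1$ on the first summand and as $-1$ on the second.

\begin{pro}\label{FLM}{\rm \cite[Chapter 10]{FLM}}
There are subgroups $Q\trianglelefteq C\le C_G(z)$ with the following properties.
\begin{enumerate}[{\rm (1)}]
\item $Q=\hat\Lambda/K_\Lambda$ is extraspecial of order $2^{25}$ with center $\langle z\rangle$, and $Q/\langle z\rangle=\Lambda/2\Lambda$.
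If $a,b\in Q$ lie over $\beta,\gamma\in\Lambda$, then $a^2=z^{\langle\beta,\beta\rangle/2}$ and $[a,b]=z^{\langle\beta,\gamma\rangle}$.
\item An element of $Q$ over $\beta$ acts as $f_\beta$ on $V_\Lambda^+$, and through $T$ on $V_\Lambda^{T,-}$.
\item $C/Q=Co_1$ acts on $Q/\langle z\rangle$ as it does on $\Lambda/2\Lambda$, and $C$ induces the same group on $V_\Lambda^+$ as $O(\hat\Lambda)$.
\end{enumerate}
\end{pro}

\section{Isomorphisms between graded extensions}
We now prove the lifting theorem, using only Proposition \ref{basic} and the axioms.

\begin{thm}\label{lift}
Let $V=\bigoplus_{\alpha\in A}V(\alpha)$ and $V'=\bigoplus_{\alpha\in A}V'(\alpha)$ be simple $A$-graded VOAs with $V(0)=V'(0)$, and assume that $V(\alpha)\times V(\beta)=V(\alpha+\beta)$ for all $\alpha,\beta\in A$.
Let $g\in\Aut(V(0))$ satisfy
\[
\{V(\alpha)\circ g\mid\alpha\in A\}=\{V'(\alpha)\mid\alpha\in A\}
\]
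as sets of isomorphism classes.
Then $g$ extends to an isomorphism of VOAs from $V'$ to $V$.
\end{thm}

\begin{proof}
By hypothesis there is a linear bijection $\varphi:V'\to V$ that extends $g$, maps summands onto summands, and satisfies $\varphi(a_nv)=(ga)_n\varphi(v)$ for $a\in V(0)$, $v\in V'$.
Transport the vertex operators of $V'$ along $\varphi$.
This gives a second VOA structure $Y'$ on $V$, with the same vacuum and Virasoro element, such that $Y'(a,x)=Y(a,x)$ for $a\in V(0)$.

On $V(\alpha)\otimes V(\beta)$, each of $Y$ and $Y'$ is a non-zero intertwining operator with values in a single summand.
By the fusion rule this summand is $V(\alpha+\beta)$ in both cases, and there is a constant $c(\alpha,\beta)\ne0$ such that
\[
Y'(u,x)v=c(\alpha,\beta)\,Y(u,x)v\qquad(u\in V(\alpha),\ v\in V(\beta)).
\]
Taking $v$ to be the vacuum gives $c(\alpha,0)=1$.

Take non-zero $u\in V(\alpha)$, $v\in V(\beta)$, $w\in V(\gamma)$.
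For large $n$, locality gives
\[
(x-y)^nY(u,x)Y(v,y)w=(x-y)^nY(v,y)Y(u,x)w,
\]
and the same identity for $Y'$.
The left side is non-zero, by Proposition \ref{basic} (1) and because $x-y$ is invertible on $V((x))((y))$.
Comparing the two identities, we get
\[
c(\alpha,\beta+\gamma)\,c(\beta,\gamma)=c(\beta,\alpha+\gamma)\,c(\alpha,\gamma).
\]
This says that the operators
\[
(X_\alpha F)(\gamma)=c(\alpha,\gamma)\,F(\alpha+\gamma)\qquad(\alpha\in A)
\]
on the finite-dimensional space of functions $F:A\to\C$ commute.
Let $F$ be a common eigenvector, say $X_\alpha F=t_\alpha F$.
Evaluation at $0$ gives $F(\alpha)=t_\alpha F(0)$.
So we may normalize $F(0)=1$, and then
\begin{equation}\label{scale}
c(\alpha,\beta)\,F(\alpha+\beta)=F(\alpha)F(\beta).
\end{equation}
The case $\beta=-\alpha$ shows that $F$ has no zeros.
Let $\psi$ act on $V(\alpha)$ as the scalar $F(\alpha)$.
By \eqref{scale}, $\psi(Y'(u,x)v)=Y(\psi u,x)\psi v$, and $\psi$ is the identity on $V(0)$.
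Thus $\psi\varphi$ is the required isomorphism.
\end{proof}

\begin{cor}\label{exact}
Let $V$ be as in Theorem \ref{lift}, and let $S$ be the set of classes of the $V(\alpha)$.
Let $H^N$ and $H^C$ be the setwise and the pointwise stabilizer of $S$ in $\Aut(V(0))$.
Restriction to $V(0)$ gives exact sequences
\[
1\to A^*\to N_{\Aut(V)}(A^*)\to H^N\to1,\qquad
1\to A^*\to C_{\Aut(V)}(A^*)\to H^C\to1 .
\]
\end{cor}

\begin{proof}
An automorphism normalizing $A^*$ preserves $V(0)$.
Conversely, let $h\in\Aut(V)$ preserve $V(0)$ and restrict to $g$.
By Proposition \ref{basic} (2), $h$ permutes the summands, and $h(V(\alpha))\circ g\cong V(\alpha)$.
Hence $g\in H^N$, and $h$ normalizes $A^*$, which is the group of all automorphisms acting by a scalar on each summand (the scalars form a character by Proposition \ref{basic} (1)).
Also, $h$ centralizes $A^*$ if and only if it preserves each summand, that is, if and only if $g\in H^C$.
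Surjectivity now follows from Theorem \ref{lift} with $V'=V$.
If $g=1$, then $h\in A^*$ by Schur's lemma.
\end{proof}

\section{Normalizers of elementary abelian $2$-groups in $\Aut(V^\natural)$}
Throughout this section $i\in\{1,2,3,5\}$.
Let $E_i$ be the preimage of $\bar D_i$ in $Q$, and put
\[
C_i=C_G(E_i),\qquad H_i=N_G(E_i).
\]
By Proposition \ref{FLM}, $E_i$ is elementary abelian of order $2^i$ and its fixed subalgebra is $V_{\Lambda(i)}^+$.
Every character of $E_i$ occurs in $V^\natural$, because those that occur are closed under products and separate the elements of $E_i$.
So the eigenspaces of $E_i$ form a grading, and they are the irreducible $V_{\Lambda(i)}^+$-submodules of $V^\natural$.
Therefore $E_i$ is the group denoted by $S_i^*$ in \cite{Sh2}.

\subsection{Centralizers}
By a \emph{transvection with center $z$} we mean a map $e\mapsto ez^{\phi(e)}$ of $E_i$, where $\phi\in\Hom(E_i/\langle z\rangle,\Z_2)$.
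These maps form the group of all automorphisms of $E_i$ that are trivial on $\langle z\rangle$ and on $E_i/\langle z\rangle$.

\begin{lem}\label{cent}
\begin{enumerate}[{\rm (1)}]
\item $C_G(z)=C$. In particular $H_1=C$ and $C_i\le C$.
\item $Q$ normalizes $E_i$ and induces all transvections with center $z$. Hence $|Q\cap C_i|=2^{26-i}$.
\item $N_C(E_i)$ induces the full stabilizer of $z$ in $\GL(E_i)$, and $C_iQ/Q=B_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h\in C_G(z)$.
By Propositions \ref{VL} (3) and \ref{FLM} (3), we may multiply $h$ by an element of $C$ so that it is trivial on $V_\Lambda^+$.
It then acts on the irreducible module $V_\Lambda^{T,-}$ as a scalar of square $1$, so it lies in $\langle z\rangle$.
This proves (1).

Assertion (2) holds because the commutator form on $\Lambda/2\Lambda$ is non-degenerate.
The group $N_C(E_i)$ is the preimage in $C$ of the stabilizer of $\bar D_i$.
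By Proposition \ref{conway} it induces $\GL(E_i/\langle z\rangle)$, and the kernel of this action is the preimage of $B_i$.
By (2), this kernel is $C_iQ$, and (3) follows.
\end{proof}

\subsection{One extra automorphism}
The next lemma is our only use of the lifting theorem and of Proposition \ref{VL} (1) and (2).
It also follows from the explicit triality automorphism of \cite{FLM}, which we do not assume.

\begin{lem}\label{sigma}
There is an element $\sigma\in H_2$ that does not lie in $C$.
\end{lem}

\begin{proof}
Let $T_1,T_2$ be the eigenspaces in $T$ of an element of $E_2\setminus\langle z\rangle$.
They are $\hat L$-submodules, since the image of $\hat L$ in $Q$ centralizes $E_2$.
The set of eigenspaces of $E_2$ in $V^\natural$ is
\[
S=\{V_L^+,\ V_{\lambda+L}^+,\ V_L^{T_1,-},\ V_L^{T_2,-}\}.
\]
These modules are simple currents, so they satisfy the fusion rules required in Theorem \ref{lift}.

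Let $f=f_{\alpha_1}\in O(\hat L)$.
We claim that $S$ and $S\circ f$ have only $V_L^+$ in common.
The automorphism $\exp(\pi\sqrt{-1}\,\alpha_1(0))$ of $V_\Lambda$ extends $f$.
It anticommutes with $\theta$ on $V_{\lambda+L}$, because $\langle\alpha_1,\lambda\rangle\in1/2+\Z$.
Hence $V_{\lambda+L}^+\circ f\cong V_{\lambda+L}^-$.
Next, $V_L^{T_k,-}\circ f=V_L^{T_k\circ f,-}$, where $T_k\circ f$ is $T_k$ with the action of $\hat L$ twisted by $f$.
The element of $K_\Lambda$ over $2\lambda\in L$ acts as $1$ on $T_1$ and $T_2$, and as $(-1)^{\langle\alpha_1,2\lambda\rangle}=-1$ on their twists.
This proves the claim.
Consequently $S\cup(S\circ f)$ consists of $V_L^+$ and all six irreducible modules of lowest weight $2$.

Choose $g\in\Aut(V_L^+)$ not induced by $O(\hat L)$.
Since $g$ preserves weights, $S\circ g\subset S\cup(S\circ f)$.
Two of the three non-trivial members of $S\circ g$ lie in the same one of the sets $S$ and $S\circ f$, and the third is their fusion product.
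So $S\circ g$ equals $S$ or $S\circ f$.
Replacing $g$ by $gf$ if necessary, we have $S\circ g=S$.
By Corollary \ref{exact}, $g$ extends to some $\sigma\in H_2$.

If $\sigma$ were in $C$, it would act on $V_\Lambda^+$ as an element of $O(\hat\Lambda)$.
This element would preserve $V_L^+$, hence $\hat L$, and so $g$ would be induced by $O(\hat L)$.
Thus $\sigma\notin C$.
\end{proof}

\subsection{Normalizers}
Fix $\sigma$ as in Lemma \ref{sigma}.
Then $z^\sigma\ne z$ by Lemma \ref{cent} (1), so $E_2=\langle z,z^\sigma\rangle$.
The group $Q^\sigma$ is extraspecial with center $\langle z^\sigma\rangle$.
It contains $E_2^\sigma=E_2$ and is normal in $C_G(z^\sigma)$.
In particular, $C_2$ normalizes both $Q$ and $Q^\sigma$.

\begin{lem}\label{key}
$E_5\le Q^\sigma$.
\end{lem}

\begin{proof}
Squares of elements of $Q\cap Q^\sigma$ lie in $\langle z\rangle\cap\langle z^\sigma\rangle=1$.
So $Q\cap Q^\sigma$ is an abelian subgroup of $Q$, and its order is at most $2^{13}$.
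The group $Q^\sigma\cap C_2=(Q\cap C_2)^\sigma$ is normal in $C_2$ and has order $2^{24}$.
Its image in $C/Q$ is therefore a normal $2$-subgroup of $C_2Q/Q=B_2$ of order at least $2^{11}$.
Hence this image is $O_2(B_2)$.

Let $P$ be one of $P^1,P^2,P^3$.
Adding two different tetrads of its sextet to $P$, we obtain octads $c,d$ with $c\cap d=P$.
Choose $a\in Q^\sigma\cap C_2$ with the same image in $Co_1$ as $\varepsilon_c$, and choose $b\in Q$ over $\alpha_d/2$.
Since $\alpha_d/2\in L=\Lambda(2)$, we have $b\in C_2$.
Thus $a$ normalizes $Q$ and $b$ normalizes $Q^\sigma$, so $[a,b]\in Q\cap Q^\sigma$.
This commutator lies over
\[
\frac{\alpha_d}2-\varepsilon_c\Bigl(\frac{\alpha_d}2\Bigr)=\alpha_P .
\]
The three commutators so obtained generate $E_5$ together with $E_2$.
\end{proof}

\begin{thm}\label{normalizers}
For $i=1,2,3,5$, the group $C_i$ has shape $2^i.2^{26-2i}.B_i$, and the action on $E_i$ gives an exact sequence
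\[
1\to C_i\to H_i\to L_i(2)\to1 .
\]
Moreover $O_2(H_i)=O_2(C_i)$ and $H_i/O_2(H_i)\cong L_i(2)\times\bar B_i$.
In particular,
\begin{align*}
H_1&\cong2^{1+24}.Co_1, & H_2&\cong(2^2.2^{22}.2^{11}.M_{24}).L_2(2),\\
H_3&\cong(2^3.2^{20}.2^{4+12}.3\Sym_6).L_3(2), & H_5&\cong(2^5.2^{16}.2^{2+12}.\Sym_3).L_5(2).
\end{align*}
\end{thm}

\begin{proof}
Lemma \ref{cent} gives the shape of $C_i$ and the whole case $i=1$.
Let $i\ge2$.
By Lemma \ref{key} we have $\langle z^\sigma\rangle\le E_i\le Q^\sigma$, so $Q^\sigma$ normalizes $E_i$.
It does not fix $z$, which is a non-central element of $Q^\sigma$.
Thus the image of $H_i$ in $\GL(E_i)$ moves $z$, and it contains the stabilizer of $z$ by Lemma \ref{cent} (3).
That stabilizer is transitive on $E_i\setminus\langle z\rangle$.
So the image is transitive on $E_i\setminus\{1\}$ and equals $\GL(E_i)\cong L_i(2)$.

Put $R=O_2(C_i)$.
Then $R$ is normal in $H_i$, and $C_i/R\cong\bar B_i$.
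Let $Z$ be the centralizer of $C_i/R$ in $H_i/R$; it is a normal subgroup.
Since $Q$ and $C_i$ normalize each other,
\[
[Q,C_i]\le Q\cap C_i\le R .
\]
Hence $Z$ contains $QR/R$.
The image of $Z$ in $\GL(E_i)$ is thus a normal subgroup containing a non-trivial transvection, so it is all of $\GL(E_i)$.
Also $Z\cap(C_i/R)=1$, because $\bar B_i$ has trivial center.
Therefore
\[
H_i/R=Z\times(C_i/R)\cong L_i(2)\times\bar B_i .
\]
This group has no non-trivial normal $2$-subgroup, so $R=O_2(H_i)$.
\end{proof}

\subsection{Monster amalgam}
Let $G_1,G_2,G_3$ be finite subgroups of a group.
Write $Q_j=O_2(G_j)$, $G_{jk}=G_j\cap G_k$ and $G_{123}=G_1\cap G_2\cap G_3$.
Following \cite[Chapter 5]{Iv}, these subgroups form a \emph{Monster amalgam} when:
\begin{enumerate}[(i)]
\item $Q_1$ is extraspecial of order $2^{25}$;
\item $G_1/Q_1\cong Co_1$, and it acts on $Q_1/Z(Q_1)$ as on $\Lambda/2\Lambda$;
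\item a Sylow $2$-subgroup of $G_1$ lies in $G_{123}$;
\item $G_2/Q_2\cong\Sym_3\times M_{24}$ and $G_3/Q_3\cong L_3(2)\times3\Sym_6$;
\item $[G_2:G_{12}]=3$, $[G_3:G_{13}]=[G_3:G_{23}]=7$ and $[G_3:G_{123}]=21$;
\item $Q_j\not\le Q_k$ for $j<k$.
\end{enumerate}
Ivanov's theorem \cite[Proposition 5.15.1]{Iv} states that a group generated by a Monster amalgam is isomorphic to the Monster.
As in \cite{Sh2}, it is needed only for the last assertion below.

\begin{thm}\label{amalgam}
The subgroups $H_1,H_2,H_3$ of $\Aut(V^\natural)$ form a Monster amalgam.
Hence $\langle H_1,H_2,H_3\rangle$ is isomorphic to the Monster.
\end{thm}

\begin{proof}
Since $H_1=C$, conditions (i) and (ii) are part of Proposition \ref{FLM}.
Condition (iv) is contained in Theorem \ref{normalizers}.

The group $H_1\cap H_2$ is the stabilizer in $H_2$ of the point $E_1$ of the projective line on $E_2$.
The groups $H_1\cap H_3$, $H_2\cap H_3$ and $H_1\cap H_2\cap H_3$ are the stabilizers in $H_3$ of a point, a line and a flag of the projective plane on $E_3$.
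Since $H_i$ induces $\GL(E_i)$, the indices are $3$, $7$, $7$ and $21$.
This is (v).

The $2$-part of $|H_3|$ is $2^{23}\cdot2^{16}\cdot2^4\cdot2^3=2^{46}$, and that of $|H_1|$ is $2^{25}\cdot2^{21}=2^{46}$.
As $H_1\cap H_2\cap H_3$ has odd index in $H_3$, (iii) follows.

Finally let $j<k$.
By Theorem \ref{normalizers}, $Q\cap C_j\le O_2(H_j)$ and $O_2(H_k)\le C_k$.
But $Q\cap C_j\not\le C_k$, since $|Q\cap C_j|>|Q\cap C_k|$ by Lemma \ref{cent} (2).
This gives (vi).
\end{proof}

\end{document}
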